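\documentclass[11pt, twoside, leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{txfonts}
\usepackage{enumerate}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Q}{\mathscr Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\AW}{\dot A^{s,\tau}_{p,q}(W)}
\newcommand{\aW}{\dot a^{s,\tau}_{p,q}(W)}
\newcommand{\LA}{L\dot A^{\tau}_{p,q}}
\newcommand{\ff}[1]{\lfloor\!\lfloor #1\rfloor\!\rfloor}

\begin{document}

\title{\bf\Large Matrix-Weighted Besov-Type and Triebel--Lizorkin-Type Spaces:
A Direct Proof of the $T(1)$ Theorem
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
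Primary 42B20; Secondary 46E35, 42B25, 42B35, 47A56.\endgraf
{\it Key words and phrases.}
matrix weight, $A_p$-dimension, Calder\'on--Zygmund operator,
almost diagonal estimate, stopping time, molecule.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-0.8cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
We give a short, self-contained proof of the $T(1)$ theorem of Bu, Hyt\"onen,
Yang, and Yuan on the matrix-weighted spaces $\dot B^{s,\tau}_{p,q}(W)$ and
$\dot F^{s,\tau}_{p,q}(W)$, for all indices and with the same dependence on
the $A_p$-dimension of $W$. The proof consists of two estimates.
The first bounds the Littlewood--Paley pieces of the operator directly.
The second sums these pieces by a stopping-time argument.
Neither molecules, nor the $\varphi$-transform, nor any boundedness result on
$L^2$ is needed, and two cancellation assumptions of the original theorem are
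removed. As a by-product, we also recover the molecular characterization of
these spaces.}
\end{minipage}
\end{center}

\section{Introduction}

This article concerns Calder\'on--Zygmund operators on the matrix-weighted
Besov-type and Triebel--Lizorkin-type spaces
$$\AW\in\left\{\dot B^{s,\tau}_{p,q}(W),\dot F^{s,\tau}_{p,q}(W)\right\}$$
of $\mathbb C^m$-valued distributions on $\Rn$. Our aim is a simpler proof of
the $T(1)$ theorem of Bu, Hyt\"onen, Yang, and Yuan \cite[Theorem 6.18]{bhyy3},
which is contained in Theorem \ref{T1} below.

Recall that the $T(1)$ theorem on $L^2$ is due to David and Journ\'e \cite{dj84}.
It was carried to Besov spaces by Lemari\'e \cite{le85} and to the full scale of
Triebel--Lizorkin spaces by Frazier, Torres, and Weiss \cite{ftw88,tor}.
Matrix weights entered this theory in the work of Roudenko \cite{ro03} and of
Frazier and Roudenko \cite{fr04,fr21}. The proof in \cite{bhyy3} first shows
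that the operator maps atoms to molecules, with the help of pointwise formulas
from \cite{tor}. It then applies the almost diagonal theorem of \cite{bhyy2}
and the $\varphi$-transform characterization of \cite{bhyy1}.
Later extensions include \cite{yyz25}, the operator-weighted theory of
\cite{hlyy}, and the multi-parameter theory of \cite{bchyy}. The last of these
also streamlines the one-parameter argument, but still passes through molecules.

In this article, we never estimate $Tf$ or its derivatives at a point.
We only estimate the numbers $\langle T\eta,\phi\rangle$, where $\eta$ and
$\phi$ are smooth bumps with vanishing moments. For distant bumps, this is
integration by parts. For nearby bumps, it suffices to subtract a Taylor
polynomial from the wider one and use the weak boundedness property once.
To sum these bounds, we prove one almost diagonal estimate that applies
directly to Littlewood--Paley pieces. Its core is a stopping-time lemma which
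replaces the weight by a constant matrix on each cube.
No result of \cite{bhyy1,bhyy2,bhyy3,tor} is used. Beyond elementary Fourier
analysis, we quote three classical facts: the existence of reducing operators,
the scalar reverse H\"older inequality, and the unweighted Fefferman--Stein
inequality. The origins of the ideas are recorded in Subsection \ref{compare}.

The remainder of this article is arranged as follows.

In Section \ref{spaces}, we define the spaces and collect the properties of
matrix weights that we need.

In Section \ref{ad}, we prove the almost diagonal estimate (Theorem \ref{AD}).

In Section \ref{czo}, we state and prove the $T(1)$ theorem and compare the
argument with earlier ones.

In Section \ref{mol}, which is not needed for the $T(1)$ theorem, we deduce
from Theorem \ref{AD} the molecular characterization \cite[Theorem 3.17]{bhyy3}.

We end with some notation. Let $t_\pm:=\max\{0,\pm t\}$, let $\ff t$ be the
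largest integer strictly less than $t$, and let $t^{**}:=t-\ff t$.
A Taylor polynomial of negative degree is zero. We write $\Q_j$ for the dyadic
cubes of edge length $2^{-j}$ and $\Q:=\bigcup_j\Q_j$. A cube $Q\in\Q_j$ has
generation $j_Q:=j$, edge length $\ell(Q)$, and lower left corner $x_Q$,
and $\lambda Q$ is its concentric dilate. Let
$$
\|h\|_{u,Q}:=\left(\fint_Q|h|^u\right)^{\frac1u},\quad
\phi_j:=2^{jn}\phi(2^j\cdot),\quad\text{and}\quad
\phi_{j,x}:=\phi_j(\cdot-x),
$$
with the essential supremum when $u=\infty$ and the operator norm when $h$ is
matrix-valued. We put $\frac1{p'}:=(1-\frac1p)_+$. The symbols $\mathcal S$,
$\mathcal S_\infty$, and $\mathcal D$ denote the Schwartz functions, those
with all moments zero, and $C_{\rm c}^\infty$. The pairing
$\langle\cdot,\cdot\rangle$ is bilinear, and scalar operators act on vectors
componentwise. Finally, $\mathcal M$ is the Hardy--Littlewood maximal operator.
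The Fefferman--Stein inequality \cite[Theorem 1]{fs71} says that, for
$u\in(1,\infty)$ and $v\in(1,\infty]$, the map
$\{h_k\}\mapsto\{\mathcal Mh_k\}$ is bounded on $L^u(\ell^v)$ and from
$L^1(\ell^v)$ to $L^{1,\infty}(\ell^v)$; the case $v=\infty$ is the scalar
maximal theorem.

\section{Matrix-Weighted Besov-Type and Triebel--Lizorkin-Type Spaces}
\label{spaces}

Throughout, $s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$,
$q\in(0,\infty]$, and $W$ is a weight as in the following definition.

\begin{definition}\label{Ap}
Let $W$ be a locally integrable $m\times m$ matrix function that is positive
definite almost everywhere, and let $V:=W^{1/p}$. We say that $W\in A_p$ has
the \emph{$A_p$-dimension} $d\in[0,n)$ if, for all cubes $Q$ and integers $i\ge0$,
$$
\begin{cases}
\displaystyle\mathop{\rm ess\,sup}_{y\in2^iQ}
\fint_Q\left\|V(x)V^{-1}(y)\right\|^p\,dx\le C2^{id}&\text{when }p\le1,\\[2mm]
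\displaystyle\fint_Q\left\|V(x)V^{-1}(\cdot)\right\|_{p',2^iQ}^p\,dx
\le C2^{id}&\text{when }p>1.
\end{cases}
$$
The case $i=0$ is the $A_p$ condition itself.
\end{definition}

For each cube $Q$ there is a positive definite matrix $A_Q$, called a
\emph{reducing operator}, with $|A_Q\vec z|\sim\|V\vec z\|_{p,Q}$ for all
$\vec z\in\mathbb C^m$ and with constants depending only on $m$ and $p$
(see \cite[Proposition 1.2]{g03} and \cite[p.\,1237]{fr04}).
The next lemma is standard; we include its proof.

\begin{lemma}\label{weight}
There is $p_1>p$ such that, for all cubes $Q$ and $\lambda\ge1$,
\begin{equation}\label{W}
\left\|A_QV^{-1}\right\|_{p',\lambda Q}\lesssim\lambda^{\frac dp}
\quad\text{and}\quad
\left\|VA_Q^{-1}\right\|_{p_1,Q}\lesssim1.
\end{equation}
Moreover, $\int_{\Rn}\|V(x)\|^p(1+|x|)^{-M}\,dx<\infty$ for large $M$.
\end{lemma}

\begin{proof}
Summing over columns gives $\|A_QB\|\sim\|VB\|_{p,Q}$ for any matrix $B$.
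We may assume that $\lambda=2^i$. If $p\le1$, the choice $B=V^{-1}(y)$ proves
the first bound. If $p>1$, let $B$ be positive definite with
$|B\vec z|\sim\|V^{-1}\vec z\|_{p',\lambda Q}$. The norm of a product of two
Hermitian matrices does not depend on their order, and hence
$$
\left\|A_QV^{-1}\right\|_{p',\lambda Q}^p\sim\|A_QB\|^p
\sim\fint_Q\|V(x)B\|^p\,dx
\sim\fint_Q\left\|V(x)V^{-1}(\cdot)\right\|_{p',\lambda Q}^p\,dx\lesssim\lambda^d.
$$
Since $|A_Q\vec z|/|V(y)\vec z|\le\|A_QV^{-1}(y)\|$, the case $\lambda=1$
shows that the functions $|V\vec z|^p$, with $\vec z\ne0$, are scalar
$A_{p\vee1}$ weights with a common bound. They are therefore doubling, which
gives the last assertion, and they satisfy a common reverse H\"older inequality
$\|V\vec z\|_{p_1,Q}\lesssim\|V\vec z\|_{p,Q}$ (see \cite[Theorem 7.2.2]{g14}).
Applying it to the columns of $A_Q^{-1}$ gives the second bound in \eqref{W}.
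\end{proof}

Fix $\varphi\in\mathcal S$ such that $\widehat\varphi$ is supported in
$\{\frac12\le|\xi|\le2\}$ and has no zeros in $\{\frac35\le|\xi|\le\frac53\}$.
Fix also $\psi\in\mathcal S$ with $\widehat\psi$ supported in the same annulus and
\begin{equation}\label{repro}
\sum_{k\in\mathbb Z}\widehat\varphi(2^{-k}\xi)\widehat\psi(2^{-k}\xi)=1
\quad\text{for }\xi\ne0;
\end{equation}
for instance,
$\widehat\psi:=\overline{\widehat\varphi}/\sum_k|\widehat\varphi(2^k\cdot)|^2$.

\begin{definition}
For a sequence $h=\{h_j\}_{j\in\mathbb Z}$ of scalar or vector functions, let
$$
\|h\|_{L\dot B^\tau_{p,q}}:=\sup_{P\in\Q}|P|^{-\tau}
\left\|\{h_j\}_{j\ge j_P}\right\|_{\ell^q(L^p(P))},\quad
\|h\|_{L\dot F^\tau_{p,q}}:=\sup_{P\in\Q}|P|^{-\tau}
\left\|\{h_j\}_{j\ge j_P}\right\|_{L^p(P;\ell^q)}.
$$
For $A\in\{B,F\}$, the space $\AW$ consists of all
$\vec f\in(\mathcal S_\infty')^m$ with
$$
\|\vec f\|_{\AW}:=
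\left\|\left\{2^{js}V(\varphi_j*\vec f)\right\}_{j\in\mathbb Z}\right\|_{\LA}<\infty.
$$
\end{definition}

If $0<\varepsilon\le\min\{1,p,q\}$, then Minkowski's inequality shows that each
of the above mixed norms satisfies, for nonnegative sequences $h^{(i)}$,
\begin{equation}\label{tri}
\left\|\left[\sum_i\left(h^{(i)}\right)^\varepsilon\right]^{\frac1\varepsilon}
\right\|^\varepsilon\le\sum_i\left\|h^{(i)}\right\|^\varepsilon.
\end{equation}

Next, we recall the indices of \cite{bhyy3}. Let
$$
J_\tau:=\begin{cases}
n&\text{if }\tau>\frac1p\text{ or }(\tau,q)=(\frac1p,\infty),\\
n/\min\{1,q\}&\text{if }A=F,\ \tau=\frac1p,\text{ and }q<\infty,\\
n/\min\{1,p,q\}&\text{if }A=F\text{ and }\tau<\frac1p,\\
n/\min\{1,p\}&\text{in the remaining cases, where }A=B,
\end{cases}
$$
and
\begin{gather*}
\kappa:=n\left(\tau-\frac1p\right)_+,\quad
\vartheta:=\left[\frac dp-n\left(\frac1p-\tau\right)_+\right]_+,\\
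\widetilde J:=J_\tau+\vartheta,\quad
\widetilde s:=s+\vartheta+\kappa,\quad
s^\sharp:=\widetilde J-n-\widetilde s=J_\tau-n-s-\kappa.
\end{gather*}
These $\widetilde J$ and $\widetilde s$ are those of \cite[(3.4)]{bhyy3},
because the number $\widehat\tau:=(\tau-\frac1p+\frac d{np})_+$ used there
satisfies $n\widehat\tau=\vartheta+\kappa$ and
$(n\widehat\tau)\wedge\frac dp=\vartheta$.

\section{An Almost Diagonal Estimate}\label{ad}

In this section, we state the estimate, prove three lemmas in Subsection
\ref{lemmas}, and combine them in Subsection \ref{sum}.
For $j,k\in\mathbb Z$ and $x\in\Rn$, let
\begin{equation}\label{omega}
\omega_{j,k}(x):=2^{-a(j-k)_+-b(k-j)_+}\,
\frac{2^{(j\wedge k)n}}{(1+2^{j\wedge k}|x|)^D},
\quad\text{where }a>\widetilde s,\ b>s^\sharp,\text{ and }D>\widetilde J.
\end{equation}
We often use that
\begin{equation}\label{slow}
\omega_{j,k}(x+y)\le(1+2^{j\wedge k}|y|)^D\omega_{j,k}(x).
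\end{equation}

\begin{theorem}\label{AD}
For each $k\in\mathbb Z$, let $\vec f_k:\Rn\to\mathbb C^m$ either be tempered
with Fourier transform supported in $\{|\xi|\le2^{k+1}\}$, or be constant on
each cube of $\Q_k$. Define
$$
\Omega_j(x):=\sum_{k\in\mathbb Z}\sum_{R\in\Q_k}|R|\,\omega_{j,k}(x-x_R)
\sup_{y\in R}\left|V(x)\vec f_k(y)\right|.
$$
Then
$$
\left\|\left\{2^{js}\Omega_j\right\}_{j\in\mathbb Z}\right\|_{\LA}
\lesssim\left\|\left\{2^{ks}V\vec f_k\right\}_{k\in\mathbb Z}\right\|_{\LA}.
$$
\end{theorem}

If the right-hand side is finite, then $\Omega_j$ is finite at some point
where $V$ is invertible. By \eqref{slow}, this implies that
\begin{equation}\label{finite}
\sum_{k\in\mathbb Z}\sum_{R\in\Q_k}|R|\,\omega_{j,k}(x-x_R)\sup_R|\vec f_k|<\infty
\quad\text{for all }j\text{ and }x.
\end{equation}

\subsection{Three Lemmas}\label{lemmas}

The assumption on $\vec f_k$ is used only through the following classical
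inequality.

\begin{lemma}\label{submean}
Let $\vec f_k$ be as in Theorem \ref{AD}, $\rho\in(0,1]$, and $M>0$.
Then, uniformly in $k$, $y\in\Rn$, and the matrix $B$,
$$
\left|B\vec f_k(y)\right|^\rho\lesssim
\int_{\Rn}\frac{2^{kn}|B\vec f_k(z)|^\rho}{(1+2^k|y-z|)^M}\,dz.
$$
\end{lemma}

\begin{proof}
The piecewise constant case is clear. In the other case, take
$\zeta\in\mathcal S$ with $\zeta(0)=1$ and $\widehat\zeta$ supported in the unit
ball. The Schwartz function $h:=\zeta(2^k(\cdot-y))B\vec f_k$ has spectrum in
$\{|\xi|\le2^{k+2}\}$. Thus
$\|h\|_\infty\lesssim2^{kn}\|h\|_1\le2^{kn}\|h\|_\infty^{1-\rho}\|h\|_\rho^\rho$,
and so $|h(y)|^\rho\lesssim2^{kn}\|h\|_\rho^\rho$.
\end{proof}

The second lemma reduces a weighted estimate to a bound, on half of each cube,
in which the weight is constant.

\begin{lemma}\label{stop}
Let $P\in\Q$. For each dyadic $R\subset P$, let $\mathcal N_R$ be a continuous
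nonnegative function on the $m\times m$ matrices such that
$\mathcal N_R(B'B)\le\|B'\|\mathcal N_R(B)$. For dyadic $Q\subset P$, put
$$
S_Q(B;x):=\left\|\{\mathcal N_R(B)\}_{R:\,x\in R\subset Q}\right\|_{\ell^q},
$$
and suppose that $c_Q\in[0,\infty)$ satisfies
\begin{equation}\label{median}
|\{x\in Q:\ S_Q(A_Q;x)>c_Q\}|\le\tfrac12|Q|.
\end{equation}
Then, with $c^*:=\sup_{Q\subset P}c_Q\one_Q$,
$$
\left[\int_PS_P(V(x);x)^p\,dx\right]^{\frac1p}\lesssim\|c^*\|_{L^p}.
$$
\end{lemma}

\begin{proof}
Declare $P$ a stopping cube. The children of a stopping cube $U$ are the
maximal dyadic cubes $U'\subset U$ with
$\|\{\mathcal N_R(A_U)\}_{R:\,U'\subset R\subset U}\|_{\ell^q}>c_U$,
and they are again stopping cubes. They lie in the set in \eqref{median} for
$Q=U$. Hence the sets $Z_U$, obtained by removing from $U$ its children, are
pairwise disjoint and satisfy $|Z_U|\ge\frac12|U|$.

Assign each $R\subset P$ to the smallest stopping cube containing it.
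A cube assigned to $U$ does not satisfy the stopping condition of $U$.
Therefore the numbers $\mathcal N_R(A_U)$, over all $R\ni x$ assigned to $U$,
have $\ell^q$ norm at most $c_U$. Fix $\varepsilon\in(0,p\wedge q)$. Since
$\mathcal N_R(V(x))\le\|V(x)A_U^{-1}\|\mathcal N_R(A_U)$, we obtain
$$
S_P(V(x);x)^\varepsilon\le
\sum_Uc_U^\varepsilon\left\|V(x)A_U^{-1}\right\|^\varepsilon\one_U(x).
$$
Let $h\ge0$ have norm one in $L^{(p/\varepsilon)'}$ and let
$t:=(p_1/\varepsilon)'<(p/\varepsilon)'$. By H\"older's inequality, \eqref{W},
and the maximal theorem,
$$
\int_PS_P(V(x);x)^\varepsilon h(x)\,dx
\lesssim\sum_Uc_U^\varepsilon|U|\,\|h\|_{t,U}
\lesssim\sum_U\int_{Z_U}(c^*)^\varepsilon[\mathcal M(h^t)]^{\frac1t}
\lesssim\|c^*\|_{L^p}^\varepsilon.
$$
Taking the supremum over $h$ proves the lemma.
\end{proof}

For the rest of this section, let $\vec g_k:=2^{ks}\vec f_k$ and normalize
$\|\{V\vec g_k\}\|_{\LA}\le1$. In particular,
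\begin{equation}\label{one}
\|V\vec g_k\|_{p,R}\le|R|^{\tau-\frac1p}
\quad\text{if }R\in\Q\text{ and }\ell(R)\ge2^{-k}.
\end{equation}
Fix $r\in(0,n/J_\tau)$ so close to $n/J_\tau$ that
\begin{equation}\label{r}
D>\frac nr+\vartheta\quad\text{and}\quad b>\frac nr-n-s-\kappa.
\end{equation}
Note that $r<1$. The third lemma controls local averages of $\vec g_k$ against
a constant matrix.

\begin{lemma}\label{local}
\begin{enumerate}[\rm(i)]
\item If $Q\in\Q$, $\lambda\ge1$, and $2^{-k}\le\lambda\ell(Q)$, then
$$
\|A_Q\vec g_k\|_{r,\lambda Q}\lesssim
\lambda^\vartheta2^{-k\kappa}|Q|^{-(\frac1p-\tau)_+}.
$$
\item If $A=F$ and $\tau\le\frac1p$, then the numbers
$c_Q:=\big\|\,\|\{A_Q\vec g_k\}_{k\ge j_Q}\|_{\ell^q}\big\|_{r,3Q}$ satisfy
$\|\sup_{Q\subset P}c_Q\one_Q\|_{L^p}\lesssim|P|^\tau$ for all $P\in\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1)} $r<p$. Define $t$ by $\frac1t=\frac1r-\frac1{p'}$; then $0<t<p$.
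By H\"older's inequality and \eqref{W}, for any set $I$ of indices,
\begin{equation}\label{holder}
\big\|\,\|\{A_Q\vec g_k\}_{k\in I}\|_{\ell^q}\big\|_{r,\lambda Q}
\lesssim\lambda^{\frac dp}
\big\|\,\|\{V\vec g_k\}_{k\in I}\|_{\ell^q}\big\|_{t,\lambda Q}.
\end{equation}
For (i), take $I=\{k\}$, increase $t$ to $p$, cover $\lambda Q$ by dyadic cubes
of one generation, and use \eqref{one}. We take these cubes of edge length
$2^{-k}$ if $\tau\ge\frac1p$, and of the largest edge length not exceeding
$\lambda\ell(Q)$ otherwise. For (ii), \eqref{holder} gives, for $Q\subset P$,
$$
c_Q^t\one_Q\lesssim
\mathcal M\left(\one_{3P}\|\{V\vec g_k\}_{k\ge j_P}\|_{\ell^q}^t\right),
$$
and $\mathcal M$ is bounded on $L^{p/t}$.

\emph{Case 2)} $p\le r$. Then $p<1$ and, by the definition of $J_\tau$,
$\tau\ge\frac1p$; thus $p'=\infty$ and $\vartheta=\frac dp$.
Fix $\rho\in(0,p\wedge q)$ and let
$$
u_k(y):=\left[\int_{\Rn}\frac{2^{kn}|V(z)\vec g_k(z)|^\rho}
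{(1+2^k|y-z|)^{2n+2}}\,dz\right]^{\frac1\rho}.
$$
Let $Q,\lambda,k$ be as in (i) and $y\in\lambda Q$. By \eqref{W},
$\|A_QV^{-1}(z)\|\lesssim[\lambda(1+2^k|y-z|)]^{d/p}$ for almost every
$z\in\Rn$. Hence Lemma \ref{submean}, with $M=2n+2+d$, gives
\begin{equation}\label{major}
|A_Q\vec g_k(y)|\lesssim\lambda^{\frac dp}u_k(y).
\end{equation}
Since $u_k\lesssim2^{-k\kappa}$ by \eqref{one} with $R\in\Q_k$, this proves (i).

In (ii) we have $\tau=\frac1p$. For $y\in Q\in\Q$ and $k\ge j_Q$,
$$
u_k(y)^\rho\lesssim\sum_{w\in\mathbb Z^n}(1+|w|)^{-n-1}
\mathcal M\left(\one_{Q+\ell(Q)w}|V\vec g_k|^\rho\right)(y).
$$
The Fefferman--Stein inequality on $L^{p/\rho}(\ell^{q/\rho})$ then shows that
$\Gamma_Q:=\|\{u_k\}_{k\ge j_Q}\|_{\ell^q}$ satisfies
$\|\Gamma_Q\|_{p,Q}\lesssim1$. By Chebyshev's inequality, $\Gamma_Q\lesssim1$
on at least half of $Q$. Moreover, $u_k\sim\inf_Ru_k$ on each $R\in\Q_k$.
We may thus apply Lemma \ref{stop} with the scalar weight $1$, the exponent $1$
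in place of $p$, and $\mathcal N_R(B):=|B|\inf_Ru_{j_R}$. This yields
$\|\Gamma_Q\|_{1,Q}\lesssim1$ for all $Q\in\Q$. Using this on the $3^n$ dyadic
cubes that make up $3Q$, together with \eqref{major} and $r<1$, we obtain
$c_Q\lesssim1$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{AD}}\label{sum}

Let $Q_l(x)$ be the cube of $\Q_l$ containing $x$, and let
$$\mathbb E_l\vec g(x):=\|V(x)\vec g(\cdot)\|_{r,3Q_l(x)}.$$

\textbf{Reduction to averages:}\quad
Let $l:=j\wedge k$. Lemma \ref{submean}, with $\rho=r$ and $M>Dr+n$, gives
\begin{align*}
\left[\sum_{R\in\Q_k}\frac{\sup_R|V(x)\vec g_k|}{(1+2^l|x-x_R|)^D}\right]^r
&\le\sum_{R\in\Q_k}\frac{\sup_R|V(x)\vec g_k|^r}{(1+2^l|x-x_R|)^{Dr}}
\lesssim\int_{\Rn}\frac{2^{kn}|V(x)\vec g_k(z)|^r}{(1+2^l|x-z|)^{Dr}}\,dz\\
&\lesssim2^{(k-l)n}\sum_{i=0}^\infty2^{-i(Dr-n)}[\mathbb E_{l-i}\vec g_k(x)]^r.
\end{align*}
Write $k=j+\mu$, so that $l=j-\mu_-$ and $k-l=\mu_+$.
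With $\varepsilon:=\min\{r,p,q\}$, it follows that
\begin{equation}\label{red}
[2^{js}\Omega_j]^\varepsilon\lesssim\sum_{\mu\in\mathbb Z}\sum_{i=0}^\infty
\left[2^{-\mu s-a\mu_--(b+n-\frac nr)\mu_+-(D-\frac nr)i}\,
\mathbb E_{j-\mu_--i}\,\vec g_{j+\mu}\right]^\varepsilon.
\end{equation}
We claim that, for all integers $\nu\ge0$ and $\mu\ge-\nu$,
\begin{equation}\label{claim}
\left\|\{\mathbb E_{j-\nu}\vec g_{j+\mu}\}_{j\in\mathbb Z}\right\|_{\LA}
\lesssim(1+\nu)^{\frac1\varepsilon}2^{\nu\vartheta-\mu\kappa}.
\end{equation}
Granting this with $\nu=\mu_-+i$, the bracket in \eqref{red} has norm at most
a constant times
$$
(1+|\mu|+i)^{\frac1\varepsilon}\,2^{-(a-\widetilde s)\mu_-}\,
2^{-(b+n+s+\kappa-\frac nr)\mu_+}\,2^{-(D-\frac nr-\vartheta)i}.
$$
By $a>\widetilde s$ and \eqref{r}, this decays exponentially in $|\mu|+i$,
and the theorem follows from \eqref{tri}.
To prove \eqref{claim}, fix $P\in\Q$ and, for $j\ge j_P$, write now
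$l:=j-\nu$ and $k:=j+\mu\ge l$.

\textbf{One scale at a time:}\quad
If $Q\in\Q$, $j_Q\ge l$, and $\lambda:=2^{j_Q-l+2}$, then
$\mathbb E_l\vec g_k\lesssim\|V(\cdot)A_Q^{-1}\|\,\|A_Q\vec g_k\|_{r,\lambda Q}$
on $Q$. Hence, by \eqref{W},
\begin{equation}\label{cube}
\|\mathbb E_l\vec g_k\|_{L^p(Q)}\lesssim|Q|^{\frac1p}\|A_Q\vec g_k\|_{r,\lambda Q}.
\end{equation}
If $l<j_P$, we use this with $Q=P$. If $l\ge j_P$ and $\tau\ge\frac1p$, we sum
its $p$-th power over the cubes $Q\in\Q_l$ in $P$. In both cases,
Lemma \ref{local}(i) gives
\begin{equation}\label{single}
\|\mathbb E_l\vec g_k\|_{L^p(P)}\lesssim
|P|^\tau2^{\nu\vartheta-\mu\kappa}2^{-(j-j_P)\kappa}.
\end{equation}
This proves \eqref{claim} when $\tau>\frac1p$, by \eqref{tri} and a geometric
series, and also when $A=B$ and $(\tau,q)=(\frac1p,\infty)$.
In all other cases $\kappa=0$, and \eqref{single} and \eqref{tri} take care of
the $\nu$ values of $j$ with $l<j_P$. It remains to bound the norm on $P$ of
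$\{\mathbb E_l\vec g_{l+\nu+\mu}\}_{l\ge j_P}$ by a constant times $|P|^\tau$.

\textbf{The remaining scales:}\quad
If $A=B$, then $r<p$. By \eqref{cube} and \eqref{holder},
$\|\mathbb E_l\vec g_k\|_{L^p(Q)}\lesssim\|V\vec g_k\|_{L^p(4Q)}$ for $Q\in\Q_l$.
Thus $\|\mathbb E_l\vec g_k\|_{L^p(P)}\lesssim\|V\vec g_k\|_{L^p(5P)}$,
and we take the $\ell^q$ norm over $l\ge j_P$.

If $A=F$, then $r<q$. Let $\mathcal N_R(B):=\|B\vec g_{j_R+\nu+\mu}\|_{r,3R}$,
so that the quantity to be bounded is the $L^p(P)$ norm of $S_P(V(x);x)$.
For $x\in Q$,
$$
S_Q(A_Q;x)^r\lesssim\left\|\left\{\mathcal M
\left(\one_{3Q}|A_Q\vec g_k|^r\right)(x)\right\}_{k\ge j_Q}\right\|_{\ell^{q/r}}.
$$
By the weak-type Fefferman--Stein inequality, \eqref{median} holds with a fixed
multiple of the numbers $c_Q$ of Lemma \ref{local}(ii). That lemma and
Lemma \ref{stop} give the required bound. This proves \eqref{claim} and
Theorem \ref{AD}.\qed

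\section{Calder\'on--Zygmund Operators}\label{czo}

\subsection{Definition and Statement of the $T(1)$ Theorem}

For a kernel $\mathcal K(x,y)$, let $\delta^x_u$ and $\delta^y_v$ denote the
differences with step $u$ in the first variable and step $v$ in the second.
The transpose of $T$ is denoted by $T^*$.

\begin{definition}\label{CZO}
Let $\sigma\in\{0,1\}$, $E,F\in(0,\infty)$, and $G,H\in\mathbb R$.
A continuous linear operator $T:\mathcal S\to\mathcal S'$ belongs to
$\operatorname{CZO}_*^\sigma(E,F,G,H)$ if it has the following properties.
\begin{enumerate}[\rm(i)]
\item (Weak boundedness.) For $\eta,\phi$ in any bounded subset of $\mathcal D$,
$$
\left|\left\langle T\left[\eta\left(\frac{\cdot-x}t\right)\right],
\phi\left(\frac{\cdot-x}t\right)\right\rangle\right|\lesssim t^n
\quad\text{uniformly in }x\in\Rn\text{ and }t>0.
$$
\item Off the diagonal, the Schwartz kernel $\mathcal K$ of $T$ and the
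derivatives below are continuous and, for $|u|+|v|<\frac12|x-y|$,
\begin{align}
\left|\delta^x_u\partial_x^\alpha\mathcal K(x,y)\right|
&\lesssim|u|^{E^{**}}|x-y|^{-n-E}\quad\text{if }|\alpha|=\ff E,\label{Kx}\\
\left|\delta^y_v\partial_y^\beta\mathcal K(x,y)\right|
&\lesssim|v|^{F^{**}}|x-y|^{-n-F}\quad\text{if }|\beta|=\ff F.\label{Ky}
\end{align}
When $\sigma=1$ and $F>E$, also, for $|\alpha|=\ff E$ and $|\beta|=\ff{F-E}$,
\begin{equation}\label{Kxy}
\left|\delta^x_u\delta^y_v\partial_x^\alpha\partial_y^\beta\mathcal K(x,y)\right|
\lesssim|u|^{E^{**}}|v|^{(F-E)^{**}}|x-y|^{-n-F}.
\end{equation}
\item $T(y^\gamma)=0$ for $|\gamma|\le G\wedge\ff E$, and $T^*(x^\gamma)=0$ for
$|\gamma|\le H\wedge\ff F$.
\end{enumerate}
As usual, $T(y^\gamma)=0$ means that $\langle T(\chi_iy^\gamma),\phi\rangle\to0$
whenever $\phi\in\mathcal D$ has vanishing moments up to order $\ff E$ and the
cutoffs $\chi_i\in\mathcal D$ are uniformly bounded and eventually equal to $1$
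on each compact set. For $T^*$, replace $E$ by $F$.
\end{definition}

The class $\operatorname{CZO}^\sigma(E,F,G,H)$ of
\cite[Definitions 6.11 and 6.17]{bhyy3} imposes all these conditions and some
further kernel bounds. It is therefore contained in
$\operatorname{CZO}_*^\sigma(E,F,G,H)$.

\begin{theorem}\label{T1}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, $q\in(0,\infty]$,
and let $W\in A_p$ have the $A_p$-dimension $d\in[0,n)$.
Suppose that $T\in\operatorname{CZO}_*^\sigma(E,F,G,H)$ with
\begin{equation}\label{hyp}
\sigma\ge\one_{[0,\infty)}(\widetilde s),\quad E>(\widetilde s)_+,\quad
F>\widetilde J-n+(\widetilde s)_-,\quad G\ge\lfloor\widetilde s\rfloor,\quad
H\ge\lfloor\widetilde J-n-\widetilde s\rfloor.
\end{equation}
Then there is a bounded linear operator $\widetilde T$ on $\AW$ such that
$\widetilde T\vec f=T\vec f$ in $(\mathcal S_\infty')^m$ for every
$\vec f\in\mathcal S^m\cap\AW$. This set contains $(\mathcal S_\infty)^m$.
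\end{theorem}

\begin{remark}
In \cite[Theorem 6.18]{bhyy3}, the hypothesis is \eqref{hyp} together with
$G\ge0$. Part (i) there asserts agreement on $\mathcal S_\infty$, and part (ii)
asserts agreement on $\mathcal S\cap\AW$ if also $H\ge0$.
Theorem \ref{T1} contains both parts and requires neither $G\ge0$ nor $H\ge0$.
\end{remark}

\subsection{Consequences of the Calder\'on--Zygmund Conditions}

We first fix the exponents in \eqref{omega}. Let $D:=n+F$. For a small
$\epsilon>0$, let $a:=0$ if $\widetilde s<0$ and $a:=\widetilde s+\epsilon$
otherwise, and let $b:=0$ if $s^\sharp<0$ and $b:=s^\sharp+\epsilon$ otherwise.
The condition on $F$ in \eqref{hyp} reads $F>s^\sharp+(\widetilde s)_+$.
Hence, for $\epsilon$ small enough,
\begin{equation}\label{ab}
a<E,\quad b<F,\quad b\le(F-a)_+,\quad
\ff a\le G\text{ if }a>0,\quad\ff b\le H\text{ if }b>0.
\end{equation}

\begin{lemma}\label{kernel}
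Let $T$ be as in Theorem \ref{T1} and let $\phi,\eta$ range over a bounded
subset of $\mathcal S_\infty$.
\begin{enumerate}[\rm(i)]
\item $|\langle T\eta_{k,y},\phi_{j,x}\rangle|\lesssim\omega_{j,k}(x-y)$
for all $j,k\in\mathbb Z$ and $x,y\in\Rn$.
\item If $h\in\mathcal S$ and $\|\partial^\gamma h\|_\infty\le C_\gamma$ for
all $\gamma$, then $|\langle Th,\phi\rangle|\lesssim1$, where the constant
depends on $h$ only through the numbers $C_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $N$ with $2N>E\vee F$. By a \emph{bump} we mean a function
$\Delta^N\phi_0$, where $\Delta$ is the Laplacian and $\phi_0$ belongs to a
given bounded subset of $\mathcal D$ with supports in $B(0,1)$.
We first treat bumps $\phi$ and $\eta$. Let
$I:=\langle T\eta_{k,y},\phi_{j,x}\rangle$, $\ell:=2^{-(j\wedge k)}$,
and $\varrho:=|x-y|$.

\textbf{Distant bumps:}\quad
For each integer $l\in[0,2N)$, we can write
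$\phi=\sum_{|\alpha|=l}\partial^\alpha\phi^{(\alpha)}$, where the
$\phi^{(\alpha)}$ are uniformly bounded, supported in $B(0,1)$, and of mean
zero. Take $l=\ff E$, integrate by parts, and use the mean zero to subtract
$\partial_x^\alpha\mathcal K(x,z)$. By \eqref{Kx},
\begin{equation}\label{tail}
\left|\int_{\Rn}\mathcal K(w,z)\phi_{j,x}(w)\,dw\right|
\lesssim2^{-jE}|z-x|^{-n-E}\quad\text{if }|z-x|\ge4\cdot2^{-j}.
\end{equation}
Let $\varrho\ge8\ell$, $X:=2^{-j}/\varrho$, and $Y:=2^{-k}/\varrho$.
Then \eqref{tail} gives $|I|\lesssim\varrho^{-n}X^E$. The same argument in the
second variable, with \eqref{Ky}, gives $|I|\lesssim\varrho^{-n}Y^F$.
If $\sigma=1$ and $F>E$, we integrate by parts $\ff E$ times in the first
variable and $\ff{F-E}$ times in the second. The two mean zero conditions
produce the double difference in \eqref{Kxy}, and so
$|I|\lesssim\varrho^{-n}X^EY^{F-E}$. Since $\sigma=1$ when $a>0$, we have
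$$
|I|\lesssim\varrho^{-n}Y^F
\quad\text{and, if }a>0,\quad
|I|\lesssim\varrho^{-n}X^EY^{(F-E)_+}.
$$
Taking the geometric mean with weights $1-\frac aE$ and $\frac aE$, and using
$Y\le1$ and \eqref{ab}, we find that
$$
|I|\lesssim\varrho^{-n}X^aY^{(F-a)_+}
\le2^{-a(j-k)_+-b(k-j)_+}\varrho^{-n}\left(\frac\ell\varrho\right)^F
\sim\omega_{j,k}(x-y).
$$

\textbf{Nearby bumps:}\quad
We show that, if $j\ge k$ and $h\in\mathcal S$ satisfies
$\|\partial^\gamma h\|_\infty\le C_\gamma2^{k|\gamma|}$ for all $\gamma$, then
\begin{equation}\label{near}
|\langle Th,\phi_{j,x}\rangle|\lesssim2^{-(j-k)a}\quad\text{for all }x\in\Rn.
\end{equation}
Let $g$ be $h$ minus its Taylor polynomial of degree $\ff a$ at $x$
(so $g=h$ if $a=0$). Since $\ff a<a\le\ff a+1$, Taylor's theorem gives
$|g(z)|\lesssim(2^k|z-x|)^a$ for all $z$ and, for each $\gamma$,
$$
|\partial^\gamma g(z)|\lesssim2^{-(j-k)a}2^{j|\gamma|}
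\quad\text{if }|z-x|\le8\cdot2^{-j}.
$$
Fix $\chi\in\mathcal D$ with $\one_{B(0,4)}\le\chi\le\one_{B(0,8)}$ and let
$\chi^i:=\chi(2^i(\cdot-x))$. As $i\to-\infty$, we have $\chi^ih\to h$ in
$\mathcal S$. By \eqref{ab} and Definition \ref{CZO}(iii), the Taylor
polynomial contributes nothing in this limit. Thus
$$
\langle Th,\phi_{j,x}\rangle=\left\langle T(\chi^jg),\phi_{j,x}\right\rangle
+\lim_{i\to-\infty}\left\langle T([\chi^i-\chi^j]g),\phi_{j,x}\right\rangle.
$$
The functions $2^{(j-k)a}(\chi^jg)(x+2^{-j}\cdot)$ stay in a bounded subset of
$\mathcal D$, so weak boundedness controls the first term by $2^{-(j-k)a}$.
By \eqref{tail} and $a<E$, the second term is at most a constant times
$$
\int_{|z-x|\ge4\cdot2^{-j}}(2^k|z-x|)^a2^{-jE}|z-x|^{-n-E}\,dz\sim2^{-(j-k)a}.
$$
This proves \eqref{near}. With $h=2^{-kn}\eta_{k,y}$, it gives (i) for
$\varrho<8\ell$ and $j\ge k$. For $j<k$, apply the same argument to $T^*$,
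with $(F,H,b)$ in place of $(E,G,a)$.

\textbf{General test functions:}\quad
Take $\zeta\in\mathcal D$ supported in $B(0,1)$ whose translates by
$w\in n^{-1}\mathbb Z^n$ sum to $1$. Since $\Delta^{-N}$ is continuous on
$\mathcal S_\infty$, the functions
$$
\phi^w:=(1+|w|)^{D+n+1}\Delta^N\left[\zeta\,(\Delta^{-N}\phi)(\cdot+w)\right]
$$
are bumps, uniformly in $w$ and in $\phi$ from the given bounded set. Moreover,
$$
\phi_{j,x}=\sum_w(1+|w|)^{-D-n-1}(\phi^w)_{j,x+2^{-j}w}\quad\text{in }\mathcal S.
$$
Expanding both $\phi$ and $\eta$ in this way and using \eqref{slow} proves (i).
Expanding $\phi$ and using \eqref{near} with $j=k=0$ proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{proofT1}

Let $\vec f\in\AW$. We apply Theorem \ref{AD} to $\vec f_k:=\varphi_k*\vec f$.
For $\phi\in\mathcal S_\infty$, define
\begin{equation}\label{ext}
\left\langle\widetilde T\vec f,\phi\right\rangle
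:=\sum_{k\in\mathbb Z}\int_{\Rn}\vec f_k(y)\langle T\psi_{k,y},\phi\rangle\,dy.
\end{equation}
By Lemma \ref{kernel}(i), \eqref{slow}, and \eqref{finite}, with $j=0$ and $x=0$,
the right-hand side converges absolutely and is bounded on bounded sets of
$\phi$. As $\mathcal S_\infty$ is metrizable,
$\widetilde T\vec f\in(\mathcal S_\infty')^m$.
Testing with $\varphi_j(x-\cdot)$ and using Lemma \ref{kernel}(i) again, we obtain
\begin{equation}\label{point}
\left|V(x)(\varphi_j*\widetilde T\vec f)(x)\right|
\lesssim\sum_{k\in\mathbb Z}\int_{\Rn}\omega_{j,k}(x-y)
\left|V(x)\vec f_k(y)\right|\,dy\lesssim\Omega_j(x).
\end{equation}
Theorem \ref{AD} now shows that $\widetilde T$ is bounded on $\AW$.

Suppose that also $\vec f\in\mathcal S^m$. The $k$-th term in \eqref{ext} is
then $\langle T(\psi_k*\varphi_k*\vec f),\phi\rangle$. By \eqref{repro},
$\sum_{k>-N}\psi_k*\varphi_k*\vec f=\vec f-\vec h_N$ in $\mathcal S^m$, where
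the Fourier transform of $\vec h_N$ is that of $\vec f$ multiplied by
$\Phi(2^N\cdot)$ for a fixed $\Phi\in\mathcal D$.
Thus $\|\partial^\gamma\vec h_N\|_\infty\le C_\gamma2^{-Nn}$ for $N\ge0$.
Lemma \ref{kernel}(ii), applied to $2^{Nn}\vec h_N$, gives
$\langle T\vec h_N,\phi\rangle\to0$. Hence $\widetilde T\vec f=T\vec f$.

Finally, if $\vec f\in(\mathcal S_\infty)^m$, then its Fourier transform
vanishes to infinite order at $0$ and at infinity, so that
$|\varphi_j*\vec f(x)|\le C_M2^{-|j|M}(1+|x|)^{-M}$ for every $M$.
For large $M$, Lemma \ref{weight} and \eqref{tri} bound the mixed norm of
$\{2^{js}V(\varphi_j*\vec f)\}_{j\ge j_P}$ by a constant times
$2^{-(j_P)_+n\tau}\le|P|^\tau$. Therefore $\vec f\in\AW$, and the proof is
complete.\qed

\begin{remark}\label{indep}
On the left of \eqref{point}, $\varphi$ may be replaced by any function in
$\mathcal S_\infty$. If $T$ is the identity, then so is $\widetilde T$, by
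\eqref{repro}. This recovers the fact that $\AW$ does not depend on $\varphi$.
\end{remark}

\subsection{Comparison with Earlier Results}\label{compare}

Lemma \ref{kernel} takes the place of \cite[Propositions 6.5 and 6.19]{bhyy3},
of the lemmas preparing them, and of the imported
\cite[Lemmas 3.1.12 and 3.1.22]{tor}. It needs no H\"older estimates for
derivatives of $Tf$ and no separate treatment of integer smoothness.
Its part (ii) replaces the appeal to \cite{dj84} in \cite{bhyy3}.
Subtracting a Taylor polynomial and splitting with a cutoff is a classical
device (see \cite{ftw88,tor}), and direct coefficient estimates of this kind
are used by Di Plinio, Wick, and Williams \cite{dww}. That a cancellation
condition on one side can be dropped when the smoothness is nonzero goes back
to Lemari\'e \cite{le85}.

Theorem \ref{AD} takes the place of both the $\varphi$-transform theorem of
\cite{bhyy1} and the almost diagonal theorem of \cite{bhyy2}. Indeed, its
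piecewise constant case is the latter theorem, as quoted in
\cite[Lemma 3.2]{bhyy3}, with the exponents $(D,a+\frac n2,b+\frac n2)$.
The conditions in \eqref{omega} are thus due to \cite{bhyy2}, as is the
strategy of keeping averages at prescribed scales. The shorter development in
\cite{bchyy} has a wider scope, but for $\tau>0$ its almost diagonal theorem
corresponds to the worst case of the $A_p$-dimension.

Lemma \ref{stop} combines the median functional of Frazier and Jawerth
\cite[Section 5]{fj90}, stopping times in the manner of Lerner \cite{ler10},
and the duality bound for matrix-weighted sparse sums of Cruz-Uribe,
Isralowitz, and Moen \cite{cim18}. The closest statement we know is the sparse
domination of Cen and Lu \cite{cl26} for the reducing maximal operator with
$p,q>1$; the matrix Fefferman--Stein inequality in that range is due to
Kakaroumpas and Soler i Gibert \cite{ks24}. In the form used here, one lemma
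covers all $p$ and $q$ and does the work of both Nazarov's inequality in
\cite{fr21} and the John--Nirenberg type result \cite[Corollary 5.7]{fj90}.
The functions $u_k$ are a variant of the maximal functions of Peetre \cite{pe75}.

\section{Molecular Characterization}\label{mol}

In this section, we derive \cite[Theorem 3.17]{bhyy3} from Theorem \ref{AD}.
For a sequence $\vec t=\{\vec t_Q\}_{Q\in\Q}$ in $\mathbb C^m$, let
$\vec t_j:=\sum_{Q\in\Q_j}|Q|^{-1/2}\vec t_Q\one_Q$ and
$\|\vec t\|_{\aW}:=\|\{2^{js}V\vec t_j\}\|_{\LA}$.

\begin{definition}
A \emph{$(K,L,M,N)$-molecule} on $Q\in\Q$ is a function
$m_Q=|Q|^{1/2}h_{j_Q,x_Q}$, where $|h(x)|\le(1+|x|)^{-K}$, the moments of $h$ of
order at most $L$ vanish, $|\partial^\gamma h(x)|\le(1+|x|)^{-M}$ for
$|\gamma|<N$, and
$$
|\partial^\gamma h(x)-\partial^\gamma h(y)|\le|x-y|^{N^{**}}
\sup_{|z|\le|x-y|}(1+|x+z|)^{-M}\quad\text{for }|\gamma|=\ff N.
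$$
We call $\{m_Q\}_{Q\in\Q}$ a family of \emph{synthesis molecules} if this holds
with fixed $K>\widetilde J+(\widetilde s)_-$, $L\ge s^\sharp$, $M>\widetilde J$,
and $N>\widetilde s$. \emph{Analysis molecules} are defined by interchanging
$\widetilde s$ and $s^\sharp$.
\end{definition}

For an analysis molecule $m_Q$, the pairing with $\vec f\in\AW$ is defined by
\begin{equation}\label{pair}
\langle\vec f,m_Q\rangle:=\sum_{k\in\mathbb Z}\sum_{R\in\Q_k}
|R|\,(\varphi_k*\vec f)(x_R)\langle\psi_{k,x_R},m_Q\rangle.
\end{equation}
Up to conjugation and a reflection of $\varphi$, which is harmless by
Remark \ref{indep}, this is the definition in \cite[Lemma 3.16]{bhyy3}.

\begin{theorem}\label{molecule}
\begin{enumerate}[\rm(i)]
\item For analysis molecules and $\vec f\in\AW$, the series \eqref{pair}
converges absolutely and
$\|\{\langle\vec f,m_Q\rangle\}_{Q\in\Q}\|_{\aW}\lesssim\|\vec f\|_{\AW}$.
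\item For synthesis molecules and $\|\vec t\|_{\aW}<\infty$, the series
$\vec f:=\sum_{R\in\Q}\vec t_Rm_R$ converges in $(\mathcal S_\infty')^m$ and
$\|\vec f\|_{\AW}\lesssim\|\vec t\|_{\aW}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For synthesis molecules, let $D:=K\wedge M$ and $a:=N_+$. Let $b:=0$ if
$s^\sharp<0$; otherwise, choose $b>s^\sharp$ with $\ff b\le L$ and $n+b<K$.
We claim that, uniformly for $\phi$ in a bounded subset of $\mathcal S_\infty$,
\begin{equation}\label{orth}
|\langle m_R,\phi_{j,x}\rangle|\lesssim|R|^{\frac12}\omega_{j,j_R}(x-x_R).
\end{equation}
This is the standard estimate of \cite[Appendix B]{fj90}; here is the argument.
By scaling, assume that $R=[0,1)^n$, so that $m_R=h$.
If $j\ge0$, subtract from $h$ its Taylor polynomial of degree $\ff a$ at $x$.
The remainder at $z$ is at most a constant times
$|z-x|^a(1+|z-x|)^D(1+|x|)^{-D}$, and integrating against $|\phi_{j,x}|$ gives
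\eqref{orth}. If $j<0$, subtract from $\phi_{j,x}$ its Taylor polynomial of
degree $\ff b$ at $0$, and put $X:=1+2^j|x|$. The remainder at $z$ is at most a
constant times
$$
2^{jn}(2^j|z|)^bX^{-D}+\one_{\{2^j|z|>X/2\}}|\phi_{j,x}(z)|.
$$
Integrating against $|h|$ gives the bound
$2^{j(n+b)}X^{-D}+(2^{-j}X)^{-K}\lesssim\omega_{j,0}(x)$.

To prove (ii), apply Theorem \ref{AD} to $\vec f_k:=\vec t_k$.
By \eqref{orth} and \eqref{finite}, the series
$\sum_R\vec t_R\langle m_R,\phi\rangle$ converges absolutely and is bounded on
bounded sets of $\phi$. By \eqref{orth} again,
$|V(\varphi_j*\vec f)|\lesssim\Omega_j$, which gives the norm estimate.

To prove (i), note that interchanging $a$ and $b$ interchanges the two indices
of $\omega_{j,k}$. For analysis molecules, \eqref{orth} thus becomes
$|\langle\psi_{k,y},m_Q\rangle|\lesssim|Q|^{1/2}\omega_{j_Q,k}(x_Q-y)$, with
some $\omega$ as in \eqref{omega}. Apply Theorem \ref{AD} to
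$\vec f_k:=\varphi_k*\vec f$. Then \eqref{pair} converges absolutely by
\eqref{finite}, and \eqref{slow} gives
$|Q|^{-1/2}|V(x)\langle\vec f,m_Q\rangle|\lesssim\Omega_{j_Q}(x)$ for $x\in Q$.
The norm estimate follows.
\end{proof}

\end{document}
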